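\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pred}[1]{#1\mathord{\downarrow}}
\newcommand{\cone}[1]{#1\mathord{\uparrow}}
\newcommand{\app}[2]{#1^\frown\langle #2\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title[Longer Goals and Infinitely Many Colours]
{Longer Goals and Infinitely Many Colours in the
Baumgartner-Hajnal-Todorcevic Theorem for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Brodsky's version for trees of the Balanced
Baumgartner-Hajnal-Todorcevic Theorem. Let $\kappa$ be regular, let $k$ and $n$ be finite,
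and let $2\le\xi\le\alpha$ be ordinals with $|\alpha|^{|\xi|}<\kappa$. We prove in ZFC that
\begin{align*}
\text{non-$(2^{<\kappa})$-special tree}&\to(\kappa+\alpha,(\kappa+\xi)_k,(\kappa+1)_\mu)^2
 &&\text{if }\mu<\kappa,\\
(2^{<\kappa})^+&\to((\kappa+\xi)_k,(\kappa+n)_\mu)^2
 &&\text{if }2^{2^\mu}<\kappa.
\end{align*}
The second relation removes the strongly compact cardinal from Shelah's theorem
for the goals $\kappa+n$. It holds for all Baire trees, but can fail for non-special trees.
Neither the finiteness of $n$ nor the strict inequality $2^{2^\mu}<\kappa$ can be dropped.

In particular, GCH implies $\omega_3\to(\omega_2+\omega_1,\omega_2+\omega)^2$, but does not imply
$\omega_3\to(\omega_2+2)^2_\omega$. This answers two questions listed by
Baumgartner, Hajnal and Todorcevic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Background}

\subsection{Ordinal Goals in the Erd\H os-Rado Theorem}

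Let $\kappa$ be an infinite regular cardinal. The Erd\H os-Rado Theorem~\cite{ER} gives
$(2^{<\kappa})^+\to(\kappa+1)^2_\mu$ for $\mu<\kappa$, and Todorcevic~\cite{PRPOS} showed that
any non-$(2^{<\kappa})$-special tree can take the place of $(2^{<\kappa})^+$.
Goals beyond $\kappa+1$ are harder to reach; see~\cite{HL} for a survey.
For finite $k$ and $2^{|\xi|}<\kappa$, Baumgartner, Hajnal and Todorcevic~\cite[Theorem~3.1]{BHT}
proved $(2^{<\kappa})^+\to(\kappa+\xi)^2_k$, and Brodsky~\cite{Brodsky} extended this to
\begin{equation}\label{old}
\text{non-$(2^{<\kappa})$-special tree}\to(\kappa+\xi)^2_k.
\end{equation}

For cardinals, more is known in two situations. When $\xi$ is finite, one of the goals
can be raised to $\kappa^{\omega+2}+1$~\cite[Theorem~4.1]{BHT}. When there is a strongly compact
cardinal $\lambda$ with $\xi,\mu<\lambda<\kappa$, Shelah~\cite{Shelah} obtains
$(2^{<\kappa})^+\to(\kappa+\xi)^2_\mu$. The first two open problems
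in~\cite[Section~0]{BHT} ask whether GCH implies
\[
\omega_3\to(\omega_2+2)^2_\omega
\qquad\text{or}\qquad
\omega_3\to(\omega_2+\omega_1,\omega_2+\omega)^2.
\]
Brodsky~\cite[Question~1]{Brodsky} asks whether $k$ in~\eqref{old} can be replaced by any
$\mu$ with $2^\mu<\kappa$, and conjectures that Shelah's theorem extends to non-special trees.
We address all of these questions.

\subsection{Longer Goals and More Colours}

\begin{definition}
A tree $T$ of height $\nu^+$ is \emph{$\nu$-Baire} if each node has extensions on all higher
levels, and any intersection of $\nu$ many cofinal upward closed subsets of $T$ is cofinal.
\end{definition}

The cardinal $\nu^+$ is $\nu$-Baire, as is any well-pruned $\nu^+$-Souslin tree.

\begin{theorem}[Main Theorem]\label{main}
Suppose $\kappa$ is an infinite regular cardinal, $k<\omega$, and $\xi\ge2$ is an ordinal
with $2^{|\xi|}<\kappa$.
\begin{enumerate}
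\item If $\mu<\kappa$ is a cardinal and $\alpha\ge\xi$ is an ordinal with
$|\alpha|^{|\xi|}<\kappa$, then
\[
\text{non-$(2^{<\kappa})$-special tree}\to
\bigl(\kappa+\alpha,(\kappa+\xi)_k,(\kappa+1)_\mu\bigr)^2.
\]
\item If $\mu$ is an infinite cardinal with $2^{2^\mu}<\kappa$, then for every $n<\omega$,
\[
\text{$(2^{<\kappa})$-Baire tree}\to\bigl((\kappa+\xi)_k,(\kappa+n)_\mu\bigr)^2.
\]
In particular, $(2^{<\kappa})^+\to(\kappa+n)^2_\mu$.
\end{enumerate}
\end{theorem}

Relation~\eqref{old} is the case $\alpha=\xi$, $\mu=0$ of part~(1). When the tree is a cardinal
and $\xi$ is finite, the first goal in~\cite[Theorem~4.1]{BHT} remains longer than ours.

The proof of part~(1) is a shortened and sharpened form of the arguments
of~\cite{BHT,Brodsky}. Part~(2) needs a different argument, in which a single node is
reflected into many models at once.

\section{Notation}

Trees are assumed to have a root. For a node $t$ of a tree $T$, let
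$\pred t=\{s:s<_Tt\}$ and $\cone t=\{u:t<_Tu\}$. A tree is \emph{$\nu$-special} if it is a union
of at most $\nu$ antichains. We write $[T]^2$ for the set of two-element chains, and $A<B$ when
every member of $A$ is below every member of $B$.

The relation $T\to(\alpha_i)^2_{i<\lambda}$ says that each $c:[T]^2\to\lambda$ has, for
some $i$, an $i$-homogeneous chain of type $\alpha_i$. An entry $(\beta)_\mu$ stands for $\mu$
colours with goal $\beta$. Given $c$, a node $t$ and a nonempty chain $b$, put
\[
c_i(t)=\{s<_Tt:c\{s,t\}=i\},\qquad c_i(b)=\bigcap_{t\in b}c_i(t).
\]
Ideals need not be proper. Elementary submodels are taken in $H(\theta)$ for a regular $\theta$
that is sufficiently large for the objects under discussion.

\section{Limitations and Open Questions}

Part~(2) of the Main Theorem restricts the tree, the goal and the number of colours.
Each restriction is needed. We begin with the tree.

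\begin{theorem}\label{bad-tree}
For every infinite regular $\kappa$ there is a non-$\kappa$-special tree $T$ with
$T\not\to(\kappa+2)^2_\omega$.
\end{theorem}

\begin{proof}
Let $T$ consist of all injections from ordinals into $\kappa$, ordered by extension.
It is well known that $T$ is not $\kappa$-special: if $f:T\to\kappa$ were injective on chains,
the recursion $t(\beta)=f(t\restriction\beta)$ would inject $\kappa^+$ into $\kappa$.

For $z<_Ty$, call $\beta\in[\dom z,\dom y)$ a \emph{record} of $(z,y)$ if $y(\beta)<y(\gamma)$ for
all $\gamma\in[\dom z,\beta)$. The values of $y$ decrease along the records, so there are finitely
many. Let $c\{z,y\}$ be their number. (This imitates the function $\rho_2$ of~\cite{walks}.)

Take a chain of type $\kappa+2$, with first $\kappa$ elements $Z$ and last element $y$.
The ordinal $\delta=\sup_{z\in Z}\dom z$ has cofinality $\kappa$ and belongs to $\dom y$.
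Fewer than $\kappa$ ordinals $\beta$ satisfy $y(\beta)<y(\delta)$, so $\delta$ is a record of
$(z,y)$ for some $z\in Z$. If $z'\in Z$ is above $z$, then every record of $(z,z')$ is a record
of $(z,y)$ and is less than $\delta$. Hence $c\{z,z'\}<c\{z,y\}$.
\end{proof}

Thus \cite[Question~1]{Brodsky} has a negative answer whenever
$2^{<\kappa}=\kappa>2^{\aleph_0}$. By Solovay's theorem on cardinal arithmetic, there are such
regular cardinals above any strongly compact cardinal. So Shelah's theorem does not extend to all
non-special trees.

The other two restrictions are needed even for cardinals.

\begin{theorem}\label{no-omega}
Assume GCH, and let $\kappa$ be regular and uncountable. In a forcing extension preserving
cofinalities and GCH, $\kappa^+\not\to(\kappa+\omega)^2_\omega$.
\end{theorem}

\begin{theorem}\label{no-two}
Assume GCH, let $\mu$ be an infinite cardinal, and let $\kappa=\mu^{++}$. In a forcing extension
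preserving cofinalities and GCH, $\kappa^+\not\to(\kappa+2)^2_\mu$.
\end{theorem}

We prove these in Section~\ref{sec:forcing}. By Theorem~\ref{no-omega}, the large cardinal
hypothesis in Shelah's theorem cannot simply be omitted when $\xi$ is infinite.
By Theorem~\ref{no-two}, the hypothesis $2^{2^\mu}<\kappa$ cannot be relaxed to
$2^{2^\mu}\le\kappa$. The latter negative relation was known to hold in $L$ with $\mu^+$ colours in
place of $\mu$; see~\cite[Section~3]{Kanamori}. A gap between finite and infinite goals also occurs
for polarized relations, by results of Zhang and of Garti and Shelah; see~\cite{GS}.

We have not settled the following.

\begin{question}
Exactly which non-$(2^{<\kappa})$-special trees satisfy the relation in part~(2) of the
Main Theorem?
\end{question}

\begin{question}
Does $\omega_3\not\to(\omega_2+2)^2_\omega$ hold in $L$?
\end{question}

\section{Examples}

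In these examples, $k$ and $n$ are arbitrary natural numbers.

\begin{example}
Take $\kappa=\aleph_1$. For every countable ordinal $\alpha$, part~(1) gives
\[
\text{non-$\mathfrak c$-special tree}\to(\omega_1+\alpha,(\omega_1+n)_k)^2.
\]
\end{example}

\begin{example}
Assume GCH and take $\kappa=\aleph_2$. For all $\alpha<\omega_2$ and $\xi<\omega_1$, part~(1) gives
\[
\text{non-$\aleph_2$-special tree}\to(\omega_2+\alpha,(\omega_2+\xi)_k)^2.
\]
In particular $\omega_3\to(\omega_2+\omega_1,\omega_2+\omega)^2$, so the second problem
of~\cite{BHT} has a positive answer.
\end{example}

\begin{example}
Assume GCH. Part~(2) gives $\kappa^+\to(\kappa+n)^2_\omega$ for every regular
$\kappa\ge\aleph_3$, beginning with
\[
\omega_4\to(\omega_3+n)^2_\omega.
\]
By Theorem~\ref{no-two}, if ZFC is consistent then so is
$\mathrm{ZFC}+\mathrm{GCH}+\omega_3\not\to(\omega_2+2)^2_\omega$. So the first problem
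of~\cite{BHT} has a negative answer.
\end{example}

\section{From Trees to Partial Orders}

Todorcevic~\cite[Section~1]{PRPOS} proved that a partition relation with ordinal goals that holds
for all non-$\nu$-special trees also holds for each partial order $P$ with $P\to(\nu)^1_\nu$;
see also~\cite{Brodsky}. We therefore obtain:

\begin{corollary}
Let $\kappa,k,\xi,\mu,\alpha$ be as in part~(1) of the Main Theorem. If $P$ is a partial order
and $P\to(2^{<\kappa})^1_{2^{<\kappa}}$, then
$P\to(\kappa+\alpha,(\kappa+\xi)_k,(\kappa+1)_\mu)^2$.
\end{corollary}

\section{Large Sets and Ideals Determined by Elementary Submodels}\label{sec:ideals}

In this section and the next, $\kappa$ is regular and uncountable, and $\nu=2^{<\kappa}$.
Thus $\nu^{<\kappa}=\nu$ and $\cf(\nu)\ge\kappa$. Fix a tree $T$ of height $\nu^+$ and a colouring
$c$ of $[T]^2$ whose colours form an ordinal below $\kappa$. Put
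\[
S_0=\{t\in T:\cf(\height(t))\ge\kappa\}.
\]

\subsection{Stationary Subtrees and Collections of Models}

Following~\cite{Brodsky}, a subset of $T$ is \emph{nonstationary} if it carries a regressive
function whose fibres are $\nu$-special, and \emph{stationary} otherwise. We quote three facts.
The first is from~\cite[Section~3]{Brodsky}, the second follows from~\cite[Theorem~14]{PRPOS},
and the third is the existence of the \emph{$\kappa$-very nice collections} of~\cite{Brodsky}.

\begin{lemma}\label{quoted}\hfill
\begin{enumerate}
\item The nonstationary sets form a $\nu^+$-complete ideal containing all antichains.
If each $A_t$ is nonstationary, then so is $\bigcup_{t\in T}(A_t\cap\cone t)$.
A regressive function on a stationary set is constant on a stationary subset.
\item If $T$ is not $\nu$-special, then $S_0$ is stationary.
\item There are models $N_t\prec H(\theta)$ of size at most $\nu$, for $t\in T$, increasing along
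chains and continuous at limit nodes, such that $T,c,\kappa\in N_t$ and $\pred t\subseteq N_t$,
and such that $[N_t]^{<\kappa}\subseteq N_t$ whenever $t\in S_0$.
\end{enumerate}
\end{lemma}

Fix such models. For $t\in S_0$ we have $\kappa\subseteq N_t$, so $N_t$ contains every colour.

\subsection{Good Chains and Large Sets}

The letter $\sigma$ denotes a finite sequence of colours. Good chains come
from~\cite[Section~3]{BHT}.

\begin{definition}
Let $\rho>0$ be an ordinal. The \emph{$(\rho,\langle\rangle)$-good} chains are the singletons.
A chain is \emph{$(\rho,\app\sigma i)$-good} if it is a union $\bigcup_{\beta<\rho}Y_\beta$ of
$(\rho,\sigma)$-good chains with $Y_\beta\subseteq c_i(Y_\gamma)$ for all $\beta<\gamma<\rho$.
\end{definition}

\begin{lemma}[cf.~{\cite[Lemmas~3.5 and~3.7]{BHT}}]\label{good}
Let $Y$ be $(\rho,\sigma)$-good.
\begin{enumerate}
\item For each $j\in\range(\sigma)$, $Y$ includes a $j$-homogeneous chain of type $\rho$.
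\item If $\rho\to(\rho)^1_\lambda$ and $Y$ is partitioned into $\lambda$ pieces, then some piece
includes a $(\rho,\sigma)$-good chain.
\item If $\sigma=\langle0\rangle^\frown\sigma'$, then $Y$ can be partitioned into $0$-homogeneous
\emph{blocks} of type $\rho$, so that any choice of one point from each block gives a
$(\rho,\sigma')$-good chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on the length of $\sigma$, writing $Y=\bigcup_{\beta<\rho}Y_\beta$ as in the
definition. For~(1), choose a point from each $Y_\beta$ if $j$ is the last term of $\sigma$, and
work inside $Y_0$ otherwise. For~(2), shrink each $Y_\beta$ to a good chain inside one piece, and
then keep a set of indices of type $\rho$ that use the same piece. For~(3), $Y$ is a single block if
$\sigma'$ is empty; otherwise take the blocks of all the $Y_\beta$.
\end{proof}

The next notion replaces the ideals $I(t,\sigma)$ of~\cite{BHT,Brodsky}. It is defined from
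$T$, $c$ and $\kappa$ alone, so it can be used inside the models $N_t$.

\begin{definition}
A set $X\subseteq T$ is \emph{$\langle\rangle$-large} if it is nonempty. It is
\emph{$\app\sigma i$-large} if there is a chain $P$ such that, for every $a\in[P]^{<\kappa}$,
the set
\[
\{x\in X\cap P:a\subseteq c_i(x)\}
\]
is $\sigma$-large.
\end{definition}

\begin{lemma}\label{large}\hfill
\begin{enumerate}
\item The sets that are not $\sigma$-large form a $\kappa$-complete ideal on $T$.
\item If $X$ is $\sigma$-large and $j\in\range(\sigma)$, then $X$ is $\langle j\rangle$-large and
includes a $j$-homogeneous chain of type $\kappa$.
\item If $X$ is $\sigma$-large and $0<\rho<\kappa$, then $X$ includes a $(\rho,\sigma)$-good chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is clear for the empty sequence, and an immediate induction shows that large sets are
nonempty and that their supersets are large. Assume the lemma for $\sigma$, and let $P$ witness
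that $X$ is $\app\sigma i$-large.

(1) Suppose $X=\bigcup_{\beta<\lambda}X_\beta$, where $\lambda<\kappa$ and no $X_\beta$ is
$\app\sigma i$-large. Choose $a_\beta\in[P]^{<\kappa}$ showing that $P$ is not a witness for
$X_\beta$. By the induction hypothesis, $\bigcup_\beta a_\beta$ shows that $P$ is not a witness for
$X$, a contradiction.

(2) Taking $a=\emptyset$ shows that $X$ is $\sigma$-large, which handles $j\in\range(\sigma)$.
Since large sets are nonempty, $P$ witnesses that $X$ is $\langle i\rangle$-large. So we can
recursively choose $x_\beta\in X\cap P$, for $\beta<\kappa$, with
$\{x_\gamma:\gamma<\beta\}\subseteq c_i(x_\beta)$.

(3) For $\beta<\rho$, recursively choose a $(\rho,\sigma)$-good chain $Y_\beta$ inside
$\{x\in X\cap P:\bigcup_{\gamma<\beta}Y_\gamma\subseteq c_i(x)\}$, and take the union.
\end{proof}

\begin{definition}
For $s\in S_0$ and $t\ge_Ts$, let $J(s,t,\sigma)$ consist of those $X\subseteq\pred s$ for which
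there is $U\in N_s$ such that $t\in U$ and $X\cap U$ is not $\sigma$-large.
\end{definition}

This is a $\kappa$-complete ideal on $\pred s$, by Lemma~\ref{large}(1) and the closure of $N_s$.
Every subset of $\pred s$ outside this ideal is $\sigma$-large.

\begin{lemma}\label{step}
If $X\subseteq\pred s$ and $X\cap c_i(t)\notin J(s,t,\sigma)$, then
$X\notin J(s,t,\app\sigma i)$.
\end{lemma}

\begin{proof}
Let $t\in U\in N_s$, and put $P=\pred s\cap c_i(t)$. If $a\in[P]^{<\kappa}$, then $a\in N_s$, so
$U'=\{x\in U\cap T:a\subseteq c_i(x)\}$ belongs to $N_s$. It contains $t$, so $X\cap P\cap U'$ is
$\sigma$-large. Thus $P$ witnesses that $X\cap U$ is $\app\sigma i$-large.
\end{proof}

\section{Proof of the Main Theorem}

If $\kappa=\aleph_0$, part~(2) is vacuous, while in part~(1) both $\alpha$ and $\mu$ are finite
and~\eqref{old} applies. So let $\kappa$ be uncountable. A tree of height greater than $\nu^+$ can
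be replaced by one of its chains of type $\nu^+$. We may therefore work in the setting of
Section~\ref{sec:ideals}.

\subsection{Non-Special Trees}

Here we prove part~(1). Colour $0$ has goal $\kappa+\alpha$, the colours $1,\dots,k$ have goal
$\kappa+\xi$, and we assume that no colour $i>k$ has a homogeneous chain of type $\kappa+1$.

For stationary $S\subseteq S_0$, let $\Sigma(S)$ be the set of one-to-one sequences $\sigma$ from
$\{0,\dots,k\}$ such that $S\cap\pred s$ is $\sigma$-large for some $s\in S$. This set is finite.
It contains $\langle\rangle$, because $S$ is not an antichain. Fix a stationary $S\subseteq S_0$
for which $\Sigma=\Sigma(S)$ has least size. Then $\Sigma(R)=\Sigma$ for all stationary
$R\subseteq S$.

Choose $\sigma\in\Sigma$ with no proper end-extension in $\Sigma$, taking $\sigma$ to begin with
$0$ if $\langle0\rangle\in\Sigma$. By Lemma~\ref{large}(2), $\sigma$ either begins with $0$ or
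omits $0$. (Sequences beginning with a preferred colour also appear in~\cite[Section~4]{BHT}.)
Let $\rho$ be the ordinal power $\omega^\alpha$. Then $\alpha\le\rho<\kappa$ and
$|\rho|^{|\xi|}<\kappa$, and $\rho\to(\rho)^1_m$ for finite $m$.

\begin{lemma}\label{rectangle}
There are a $\sigma$-large set $X$ and a $(\rho,\sigma)$-good chain $Y$ such that $X<Y$ and
$c\{x,y\}\in\range(\sigma)$ for all $x\in X$ and $y\in Y$.
\end{lemma}

\begin{proof}
Let $t\in S$ and $i\notin\range(\sigma)$. The set $S\cap c_i(t)$ is not $\app\sigma i$-large.
For $i\le k$ this is the maximality of $\sigma$. For $i>k$, Lemma~\ref{large}(2) would otherwise
give an $i$-homogeneous chain of type $\kappa+1$ ending in $t$. By Lemma~\ref{step},
$S\cap c_i(t)\in J(t,t,\sigma)$.

There are fewer than $\kappa$ colours, so we can find $U_t\in N_t$ with $t\in U_t$ such that
\[
B_t=U_t\cap S\cap\bigcup_{i\notin\range(\sigma)}c_i(t)
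\]
is not $\sigma$-large. By continuity, $U_t\in N_s$ for some $s<_Tt$. Pressing down and using
$\nu^+$-completeness, we obtain a stationary $R\subseteq S$ on which $U_t$ has a constant value $U$.
Notice that $R\subseteq U$.

Let $R'=\{s\in R:R\cap\cone s\text{ is stationary}\}$. The minimal elements of $R\setminus R'$ form
an antichain, and its other elements lie in $\bigcup_{s\in R\setminus R'}(R\cap\cone s)$.
By Lemma~\ref{quoted}(1), $R\setminus R'$ is nonstationary. Hence $\sigma\in\Sigma(R')$, and we fix
$s\in R'$ such that $R'\cap\pred s$ is $\sigma$-large. Since also $\sigma\in\Sigma(R\cap\cone s)$,
there is a $(\rho,\sigma)$-good $Y\subseteq R\cap\cone s$. As $|Y|<\kappa$, the set
$X=(R'\cap\pred s)\setminus\bigcup_{y\in Y}B_y$ is as required.
\end{proof}

Fix such $X$ and $Y$. Let $\mathcal B$ consist of all subsets of $Y$ of type $\xi$, together with
the blocks of $Y$ if $\sigma$ begins with $0$. Then $|\mathcal B|\le|\rho|^{|\xi|}<\kappa$.

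\begin{lemma}\label{few}
For each $x\in X$ there are $j\in\range(\sigma)$ and a $j$-homogeneous $b\in\mathcal B$ with
$x\in c_j(b)$, such that $b$ has type $\rho$ if $j=0$, and type $\xi$ if $j\ne0$.
\end{lemma}

\begin{proof}
If $\sigma$ omits $0$, partition $Y$ according to the value of $c\{x,y\}$, and apply parts~(2)
and~(1) of Lemma~\ref{good}. Suppose instead that $\sigma=\langle0\rangle^\frown\sigma'$. If
$x\in c_0(b)$ for some block $b$, we are done. Otherwise choose from each block a point $y$ with
$c\{x,y\}\ne0$. These points form a $(\rho,\sigma')$-good chain on which
$c\{x,y\}\in\range(\sigma')$, and the first argument applies to that chain.
\end{proof}

By Lemma~\ref{large}(1), a single pair $(j,b)$ serves for all members of some $\sigma$-large subset
of $X$. That subset includes a $j$-homogeneous chain $Z$ of type $\kappa$. Then $Z\cup b$ is
$j$-homogeneous, of type $\kappa+\rho$ if $j=0$ and of type $\kappa+\xi$ if $1\le j\le k$.
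This proves part~(1).

\subsection{Baire Trees and Infinitely Many Colours}

Now let $T$ be $\nu$-Baire and $c:[T]^2\to\mu$, where $\mu$ is infinite and $2^{2^\mu}<\kappa$.
We will find one colour $i$ that has homogeneous chains of type $\kappa+n$ for all $n<\omega$, and
also one of type $\kappa+\xi$ if $i<k$. Put
\[
\tau=(2^\mu)^+,\qquad\chi=2^\mu+|\xi|,\qquad\rho=\chi^+,
\]
so that $\tau\le\rho\le2^\chi<\kappa$. The Baire property is used only in the next lemma.

\begin{lemma}\label{reflect}
There are $t\in T$ and an increasing sequence $\langle s_\eta:\eta<\tau\rangle$ in
$S_0\cap\pred t$ such that each ideal $J(s_\eta,t,\langle\rangle)$ is proper.
\end{lemma}

\begin{proof}
Forcing with $T$ adds a branch $G$ of length $\nu^+$ and no new $\nu$-sequences of ground model
sets. In particular, $\nu^+$ stays regular. Let $G_\gamma$ be the node of $G$ of height $\gamma$.
The models $N_{G_\gamma}$ form a continuous chain and have size at most $\nu$. So for club many
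$\gamma<\nu^+$, every $U\in N_{G_\gamma}$ that meets $G$ also meets $\pred{G_\gamma}$. Choose an
increasing $\tau$-sequence of such $\gamma$ of cofinality $\kappa$, let $s_\eta$ be the corresponding
nodes, and take $t\in G$ above all of them. Whenever $t\in U\in N_{s_\eta}$, the set $U$ meets
$\pred{s_\eta}$. The sequence lies in the ground model and has the same property there.
\end{proof}

After passing to a subsequence of length $\tau$, we may assume that the finite set of one-to-one
$\sigma\in k^{<\omega}$ for which $J(s_\eta,t,\sigma)$ is proper does not depend on $\eta$.
Fix a member $\sigma$ of this set, possibly empty, with no proper end-extension in it. Write
\[
N_\eta=N_{s_\eta},\qquad J_\eta=J(s_\eta,t,\sigma),\qquad
P_\eta=\pred{s_\eta}\setminus\bigcup_{\zeta<\eta}\pred{s_\zeta}.
\]
For $\zeta<\eta$ we have $P_\zeta<P_\eta$ and $P_\zeta\in N_\eta$. The set removed from
$\pred{s_\eta}$ belongs to $N_\eta$ and omits $t$, so $P_\eta\notin J_\eta$.

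Take an elementary submodel $M$ containing all of the objects fixed so far, with $|M|=2^\chi$ and
$[M]^{\le\chi}\subseteq M$. Then $\rho\subseteq M$. Since $J_\eta$ is $\kappa$-complete, we can choose
\[
z_\eta\in P_\eta\setminus\bigcup(J_\eta\cap M)
\]
for each $\eta<\tau$. This choice has two immediate consequences:
\begin{enumerate}
\item[(G1)] If $z_\eta\in V\in M$, then $V\cap P_\eta$ is not in $J_\eta$, and so is $\sigma$-large.
\item[(G2)] If $t\in U\in M\cap N_\eta$, then $z_\eta\in U$.
\end{enumerate}

Let $Q_\eta=P_\eta\cap M$. Let $H_\eta$ consist of those $X\subseteq Q_\eta$ for which there is
$V\in M$ such that $z_\eta\in V$ and $X\cap V$ includes no $(\rho,\sigma)$-good chain.

\begin{lemma}
$H_\eta$ is a proper $\chi^+$-complete ideal on $Q_\eta$.
\end{lemma}

\begin{proof}
Given $\chi$ members of $H_\eta$, the intersection of their witnesses belongs to $M$.
It is a witness for their union by Lemma~\ref{good}(2), because $\rho\to(\rho)^1_\chi$.
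If $z_\eta\in V\in M$, then $V\cap P_\eta$ includes a $(\rho,\sigma)$-good chain, by~(G1) and
Lemma~\ref{large}(3). Some such chain belongs to $M$, and it is a subset of $M$ since
$\rho+1\subseteq M$. Hence $Q_\eta\notin H_\eta$.
\end{proof}

We select the colour by an end-homogeneity argument of the Erd\H os-Rado kind.

\begin{lemma}\label{colour}
There are $i<\mu$ and $\eta_0<\eta_1<\cdots<\tau$ such that, for every $m<\omega$,
\[
X_m=\{x\in Q_{\eta_m}:c\{z_{\eta_l},x\}=i\text{ for all }l<m\}\notin H_{\eta_m}.
\]
\end{lemma}

\begin{proof}
For a partial function $g$ from $\eta$ to $\mu$, put
\[
Q_\eta(g)=\{x\in Q_\eta:c\{z_\zeta,x\}=g(\zeta)\text{ for all }\zeta\in\dom g\}.
\]
Say that $\eta$ \emph{accepts} $g$ if $\dom g\subseteq\eta$ and $Q_\eta(g')\notin H_\eta$ for every
finite $g'\subseteq g$. Take an elementary submodel $K$ containing $c$, $\mu$ and
$\langle z_\eta,Q_\eta,H_\eta:\eta<\tau\rangle$, such that $|K|=2^\mu$, $[K]^{\le\mu}\subseteq K$,
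and $\eta^*=K\cap\tau$ is an ordinal.

There are only $2^\mu\le\chi$ finite partial functions $g'$ from $\eta^*$ to $\mu$. So some
$y\in Q_{\eta^*}$ lies in none of the corresponding sets $Q_{\eta^*}(g')$ that belong to
$H_{\eta^*}$. Define $g(\zeta)=c\{z_\zeta,y\}$ for $\zeta<\eta^*$. Then $\eta^*$ accepts $g$.

Recursively choose $\zeta_\beta<\eta^*$, for $\beta<\mu^+$, so that $\zeta_\beta$ accepts
$g\restriction\{\zeta_\gamma:\gamma<\beta\}$. This is possible by elementarity, since that
restriction belongs to $K$ and is accepted by $\eta^*$. The resulting sequence is increasing.
Let $\langle\eta_m:m<\omega\rangle$ be a subsequence on which $g$ has a constant value $i$.
\end{proof}

Fix $n\ge1$. We choose $x_n,x_{n-1},\dots,x_1$, in this order, with
\[
x_m\in X_m\cap V_m,\qquad\text{where }V_m=T\cap\bigcap_{m<l\le n}c_i(x_l).
\]
Such a point exists because $z_{\eta_m}\in V_m\in M$ and $X_m\notin H_{\eta_m}$. The chain
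$b=\{x_1,\dots,x_n\}$ is $i$-homogeneous. The set $B=P_{\eta_0}\cap c_i(b)$ contains $z_{\eta_0}$
and belongs to $M\cap N_{\eta_{n+1}}$.

We still need an $i$-homogeneous chain of type $\kappa$ inside $B$. To find one, we use the next
set $X_{n+1}$ to transfer the colour $i$ to the node $t$.

\begin{lemma}\label{transfer}
$B\cap c_i(t)\notin J_{\eta_0}$.
\end{lemma}

\begin{proof}
Otherwise there is $U\in N_{\eta_0}$ such that $t\in U$ and $B\cap U\cap c_i(t)$ is not
$\sigma$-large. By elementarity we may take $U\in M$. Then
\[
W=\{u\in T:B\cap U\cap c_i(u)\text{ is not $\sigma$-large}\}
\]
belongs to $M\cap N_{\eta_{n+1}}$ and contains $t$. By~(G2), $z_{\eta_0}\in U$ and
$z_{\eta_{n+1}}\in W$. Since $X_{n+1}\notin H_{\eta_{n+1}}$, there is $u\in X_{n+1}\cap W$.
Now $B\cap U\cap c_i(u)$ belongs to $M$ and contains $z_{\eta_0}$. By~(G1) it is $\sigma$-large,
contradicting $u\in W$.
\end{proof}

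Lemma~\ref{step} now gives $B\notin J(s_{\eta_0},t,\app\sigma i)$. So $B$ is
$\app\sigma i$-large, and it includes an $i$-homogeneous chain $Z$ of type $\kappa$.
The chain $Z\cup b$ is $i$-homogeneous of type $\kappa+n$.

Finally, suppose $i<k$. We have just seen that $J(s_{\eta_0},t,\app\sigma i)$ is proper, so
$i\in\range(\sigma)$ by the maximality of $\sigma$. The set $X_1$ includes a $(\rho,\sigma)$-good
chain, and hence an $i$-homogeneous chain $b'$ of type $\xi$. We have
$b'\in[M]^{\le\chi}\subseteq M$ and $z_{\eta_0}\in c_i(b')$. By~(G1), $P_{\eta_0}\cap c_i(b')$ is
$\sigma$-large, so it includes an $i$-homogeneous chain of type $\kappa$. Adding $b'$ gives type
$\kappa+\xi$. This completes the proof of Theorem~\ref{main}.

\section{Proofs of the Consistency Results}\label{sec:forcing}

This section is independent of the previous two. The cardinal $\kappa$ is regular and uncountable,
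$u,v,w,x,y,z$ denote ordinals below $\kappa^+$, and $\alpha,\beta,\gamma,\delta,\varepsilon,\zeta$
denote ordinals below $\kappa$. Arguments of functions on pairs are written in increasing order.

\subsection{Schemes}

Both colourings will be read off from the following structure. Its function $r$ has the
subadditivity properties of Todorcevic's $\rho$~\cite{walks}. The amalgamation used to force it
is modelled on Velleman's simplified morasses~\cite{Velleman}, and $d$ plays a role like that of the
indices in an indexed square sequence~\cite{CFM}.

\begin{definition}
Let $A\subseteq\kappa^+$, and let $\lambda\le\kappa$ be an ordinal. A \emph{scheme on $(A,\lambda)$}
consists of
\begin{itemize}
\item a function $r:[A]^2\to\lambda$;
\item finite sets $F_\gamma(y)\subseteq\gamma$, for $\gamma<\lambda$ and $y\in A$;
\item finite sets $D(\beta,\gamma)\subseteq\beta$ and numbers $d(\beta,\gamma)<\omega$, for
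$\beta<\gamma<\lambda$.
\end{itemize}
We require the following of points in $A$ and ordinals below $\lambda$:
\begin{enumerate}
\item[(S1)] If $z<x<y$, then $r(z,x)\ne r(x,y)$. If moreover
$\max\{r(z,x),r(z,y)\}>r(x,y)$, then $r(z,x)=r(z,y)$.
\item[(S2)] If $\beta<\gamma$, then
$F_\beta(y)\mathbin{\triangle}(F_\gamma(y)\cap\beta)\subseteq D(\beta,\gamma)$.
\item[(S3)] If $r(x,y)<\gamma$, then $r(x,y)\in F_\gamma(x)\cup F_\gamma(y)$.
\item[(S4)] If $\alpha<\beta<\gamma$, and either $d(\alpha,\beta)\ge d(\beta,\gamma)$ or
$d(\alpha,\gamma)>d(\beta,\gamma)$, then $d(\alpha,\beta)=d(\alpha,\gamma)$ and
$\alpha\notin D(\beta,\gamma)$.
\end{enumerate}
By convention, $D(\gamma,\gamma)=\emptyset$ and $d(\gamma,\gamma)=0$. A \emph{full scheme} is a
scheme on $(\kappa^+,\kappa)$ that also satisfies:
\begin{enumerate}
\item[(S5)] $|\{z<y:r(z,y)\le\gamma\}|<\kappa$ for all $y<\kappa^+$ and $\gamma<\kappa$.
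\end{enumerate}
\end{definition}

\begin{lemma}\label{force-scheme}
Assume GCH. There is a full scheme in a forcing extension that preserves cofinalities and GCH.
\end{lemma}

\begin{proof}
A condition $p$ is a scheme on $(A^p,\delta^p+1)$, where $|A^p|<\kappa$, $\delta^p<\kappa$, and all
values of $r$ are below $\delta^p$. Let $q\le p$ if $q$ extends all components of $p$ and
\begin{enumerate}
\item[(O1)] $r(z,y)\ge\delta^p$ whenever $z\in A^q\setminus A^p$, $y\in A^p$ and $z<y$;
\item[(O2)] the set $E(p,q)=\bigcup_{y\in A^p}F_{\delta^q}(y)\setminus\delta^p$ is finite.
\end{enumerate}
This relation is transitive, since for $q'\le q\le p$, (S2) gives
\[
E(p,q')\subseteq E(p,q)\cup D(\delta^q,\delta^{q'})\cup E(q,q').
\]
Write $q<^*p$ if $q\le p$, $\delta^q>\delta^p$, and for all $y\in A^p$ and $\beta<\delta^p$,
\[
F_{\delta^q}(y)=F_{\delta^p}(y),\qquad
D(\beta,\delta^q)=D(\beta,\delta^p),\qquad
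d(\beta,\delta^q)=d(\beta,\delta^p).
\]
This relation is also transitive.

\begin{claim}\label{pure}
If $q\le p$, then there is $q'\le q$ with $q'<^*p$.
\end{claim}

\begin{proof}
Put $\gamma=\delta^p$, $\delta=\delta^q$, $E=E(p,q)$ and $E'=E\cup D(\gamma,\delta)$. Choose
$n<\omega$ greater than $d(\alpha,\delta)$ for every $\alpha\in E'\cup\{\gamma\}$. We obtain $q'$
from $q$ by adding one level $\varepsilon=\delta+1$ and no new points. Set
\[
F_\varepsilon(y)=
\begin{cases}
F_\gamma(y)&\text{if }y\in A^p,\\
F_\gamma(y)\cup(F_\delta(y)\setminus\gamma)\cup E&\text{if }y\in A^q\setminus A^p.
\end{cases}
\]
For $\beta<\gamma$, let $D(\beta,\varepsilon)=D(\beta,\gamma)$ and
$d(\beta,\varepsilon)=d(\beta,\gamma)$. For $\gamma\le\beta\le\delta$, let
\[
D(\beta,\varepsilon)=D(\beta,\delta)\cup(E'\cap\beta),\qquad
d(\beta,\varepsilon)=\max\{d(\beta,\delta),n\}.
\]
It suffices to check (S2)--(S4) at the new level.

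We have $F_\varepsilon(y)\cap\gamma=F_\gamma(y)$ and
$F_\varepsilon(y)\mathbin{\triangle}F_\delta(y)\subseteq E'$ for every $y$. These give (S2) for
$\beta<\gamma$ and for $\gamma\le\beta\le\delta$, respectively.

For (S3), if $r(x,y)<\gamma$ then use (S3) at level $\gamma$. Otherwise at least one of $x,y$ lies
outside $A^p$, and $r(x,y)\in F_\delta(w)\setminus\gamma$ for some $w\in\{x,y\}$. If $w\notin A^p$,
then $r(x,y)\in F_\varepsilon(w)$. If $w\in A^p$, then $r(x,y)\in E$, and $E$ is included in
$F_\varepsilon$ of the other point.

For (S4), first observe that for $\alpha<\delta$,
\begin{equation}\label{agree}
d(\alpha,\delta)\ge n\ \text{ or }\ d(\alpha,\varepsilon)>n
\quad\Longrightarrow\quad d(\alpha,\delta)=d(\alpha,\varepsilon).
\end{equation}
If $\alpha<\gamma<\delta$, this follows from (S4) in $q$ and $n>d(\gamma,\delta)$. In the other cases
it holds by definition. Now let $\alpha<\beta<\varepsilon$. If $\beta<\gamma$, the required instance
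of (S4) is the one for $(\alpha,\beta,\gamma)$. Suppose $\beta\ge\gamma$. If
$d(\alpha,\beta)\ge d(\beta,\varepsilon)$, apply (S4) to $(\alpha,\beta,\delta)$ and then
use~\eqref{agree}. If $d(\alpha,\varepsilon)>d(\beta,\varepsilon)$, apply these in the opposite order.
(When $\beta=\delta$, only~\eqref{agree} is needed.) In both cases,
\[
d(\alpha,\beta)=d(\alpha,\delta)=d(\alpha,\varepsilon)\ge n
\quad\text{and}\quad\alpha\notin D(\beta,\delta).
\]
By the choice of $n$ we also have $\alpha\notin E'$, so $\alpha\notin D(\beta,\varepsilon)$.
\end{proof}

Every $<^*$-decreasing sequence of limit length less than $\kappa$ has a $<^*$-lower bound. Indeed,
take the union, let $\delta$ be the supremum of the top levels, and define $F_\delta(y)$,
$D(\beta,\delta)$ and $d(\beta,\delta)$ to be the eventually constant values at those top levels.
Each instance of (S2)--(S4) at $\delta$ then repeats an instance in some member of the sequence.
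Together with Claim~\ref{pure}, this shows that the forcing is $\kappa$-strategically closed: the
player who moves at limit stages keeps her own moves $<^*$-decreasing. So no new sequences of
ordinals of length less than $\kappa$ are added.

\begin{claim}\label{amalgam}
Suppose $p$ and $q$ have the same $\delta$, $D$ and $d$, agree on $R=A^p\cap A^q$, and satisfy
$R<A^p\setminus R$ and $A^p<A^q\setminus R$. Then they have a common extension with top level
$\delta+1$.
\end{claim}

\begin{proof}
Take the union, and put $r(x,y)=\delta$ for $x\in A^p\setminus R$ and $y\in A^q\setminus R$. For all
$y$ and all $\beta\le\delta$, let
\[
F_{\delta+1}(y)=F_\delta(y)\cup\{\delta\},\quad
D(\beta,\delta+1)=D(\beta,\delta),\quad d(\beta,\delta+1)=d(\beta,\delta).
\]
A triple $z<x<y$ that lies in neither $A^p$ nor $A^q$ satisfies either $r(z,x)<r(x,y)=\delta$ or
$r(x,y)<r(z,x)=r(z,y)=\delta$. Thus (S1) holds. Conditions (S2)--(S4), (O1) and (O2) are immediate.
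\end{proof}

Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma and Claim~\ref{amalgam} give the
$\kappa^+$-chain condition. The forcing has size $\kappa^+$, so it preserves cofinalities and GCH.

Claim~\ref{amalgam} also lets us amalgamate $p$ with a one-point condition on any $y$ above $A^p$
in which all the sets $F_\gamma(y)$ are empty. Strategic closure lets us make $\delta^p$ arbitrarily
large below $\kappa$. Hence the union of a generic filter is a scheme on $(A,\kappa)$ for some
unbounded $A\subseteq\kappa^+$. It satisfies (S5) by (O1). Identify $A$ with $\kappa^+$ through its
increasing enumeration.
\end{proof}

\subsection{The Goal $\kappa+\omega$}

Fix a full scheme. For $u<v$ and $m<\omega$, with $\gamma=r(u,v)$, put
\[
F^m(u,v)=\{\alpha\in F_\gamma(v):d(\alpha,\gamma)=m\},\qquad
c^*(u,v)=\langle|F^m(u,v)|:m<\omega\rangle.
\]
These sequences are eventually zero, so $c^*$ has countably many values.

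\begin{lemma}\label{canonical}
Suppose $z<x<y$ is a $c^*$-homogeneous triple with $\gamma=r(z,x)>\beta=r(x,y)$, and let
$m=d(\beta,\gamma)$. Then $r(z,y)=\gamma$,
\[
F^m(z,y)=F^m(x,y)\subseteq\beta,\qquad\text{and}\qquad\beta\in F^m(z,x).
\]
\end{lemma}

\begin{proof}
By (S1), $r(z,y)=\gamma$. Let $\alpha\in F^m(x,y)$. By (S4), $d(\alpha,\gamma)=m$ and
$\alpha\notin D(\beta,\gamma)$, so $\alpha\in F^m(z,y)$ by (S2). Thus
$F^m(x,y)\subseteq F^m(z,y)$, and these finite sets are equal because they have the same size.
In particular $\beta\notin F^m(z,y)$, which means that $\beta\notin F_\gamma(y)$. By (S3),
$\beta\in F_\gamma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-omega}]
Work in the model of Lemma~\ref{force-scheme}. Suppose $Z\cup\{y_n:n<\omega\}$ is
$c^*$-homogeneous, where $Z$ has type $\kappa$ and lies below $y_0<y_1<\cdots$. By (S5), choose
$z\in Z$ such that $r(z,y_0)$ exceeds every $r(y_l,y_n)$. By (S1), $r(z,y_n)=r(z,y_0)$ for all $n$.
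For each pair $l<n$, Lemma~\ref{canonical} gives an $m$ in the finite support of the common
colour such that
\[
\max F^m(z,y_l)>\max F^m(z,y_n).
\]
By Ramsey's theorem, one $m$ serves for all pairs from some infinite subset of $\omega$.
This yields an infinite decreasing sequence of ordinals, a contradiction.
\end{proof}

\subsection{The Goal $\kappa+2$}

From now on $\kappa=\mu^{++}$. We refine $c^*$ with the help of some further structure on $\kappa$.

\begin{lemma}\label{codes}
Assume GCH, and fix a full scheme. In a forcing extension preserving cofinalities and GCH, there
are functions $f_{\alpha\beta}:\mu\to\alpha+1$, for $\alpha<\beta<\kappa$, and a colouring $e$ of
$[\kappa]^2$ with $\mu$ colours, such that:
\begin{enumerate}
\item[(A1)] $D(\alpha+1,\beta)\subseteq\range(f_{\alpha\beta})$.
\item[(A2)] For $\zeta<\beta$, at most $\mu$ ordinals $\alpha\in[\zeta,\beta)$ satisfy
$\zeta\notin\range(f_{\alpha\beta})$.
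\item[(A3)] If $\alpha<\beta<\gamma$ is an $e$-homogeneous triple, then
$f_{\alpha\beta}=f_{\alpha\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A condition consists of a set $B\in[\kappa]^{\le\mu}$, functions $f_{\alpha\beta}$ satisfying (A1)
for $\alpha<\beta$ in $B$, and a map $h:[B]^2\to\mu$, such that for $\beta<\gamma$ in $B$ the set
\[
\Gamma\{\beta,\gamma\}=\{\alpha\in B\cap\beta:
h(\alpha,\beta)=h(\alpha,\gamma)\text{ and }f_{\alpha\beta}\ne f_{\alpha\gamma}\}
\]
has size less than $\mu$. A stronger condition must extend all components. In addition, for each new
ordinal $\alpha$, the functions $f_{\alpha\beta}$ for old $\beta>\alpha$ must all be equal, and their
range must contain all old ordinals below $\alpha$. Thus the sets $\Gamma\{\beta,\gamma\}$ never
grow, and the union of a decreasing sequence of length less than $\mu^+$ is a lower bound for it.

For each condition there is $g:B\to\mu$ that agrees with each $h(\cdot,\beta)$ in fewer than $\mu$
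places. To see this, list $B$ in type at most $\mu$, and let $g(\alpha)$ avoid the values
$h(\alpha,\beta)$ for those $\beta>\alpha$ that are listed before $\alpha$.

Any $\gamma\in\kappa\setminus B$ can be added to a condition. For old $\alpha<\gamma$, put
$h(\alpha,\gamma)=g(\alpha)$ and choose any $f_{\alpha\gamma}$ satisfying (A1). For old
$\beta>\gamma$, put $h(\gamma,\beta)=0$, and let all the $f_{\gamma\beta}$ be one function whose range
includes $B\cap\gamma$ and all the corresponding sets $D(\gamma+1,\beta)$.

Next we verify the $\kappa$-chain condition. Since $(\mu^+)^\mu<\kappa$, among any $\kappa$
conditions we can find two with the following properties. Their domains are $R\cup B_0$ and
$R\cup B_1$, where $R<B_0<B_1$. They agree on $R$. There is a bijection $\pi:B_1\to B_0$ such that
$f_{\alpha\gamma}=f_{\alpha\pi(\gamma)}$ and $h(\alpha,\gamma)=h(\alpha,\pi(\gamma))$ for all
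$\alpha\in R$ and $\gamma\in B_1$. Take $g$ as above for the first condition. For $\alpha\in B_0$ and
$\gamma\in B_1$, put $h(\alpha,\gamma)=g(\alpha)$, and let $f_{\alpha\gamma}$ be a function,
independent of $\gamma$, whose range includes $R\cup\bigcup_{\gamma'\in B_1}D(\alpha+1,\gamma')$.
The sets $\Gamma$ of old pairs are unchanged. For $\beta\in B_0$ and $\gamma\in B_1$,
\[
\Gamma\{\beta,\gamma\}\subseteq\Gamma\{\beta,\pi(\gamma)\}\cup
\{\alpha\in B_0\cap\beta:h(\alpha,\beta)=g(\alpha)\},
\]
where the first set on the right is read as empty if $\beta=\pi(\gamma)$. So we have defined a
common extension.

The forcing is $\mu^+$-closed, has the $\mu^{++}$-chain condition, and has size $\mu^{++}$.
It therefore preserves cofinalities and GCH. The generic functions satisfy (A1). They satisfy (A2)
because all exceptions lie in the domain of any condition of the generic filter that contains
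$\zeta$ and $\beta$. Finally, for each $\gamma$, choose by recursion on $\beta<\gamma$ a value
\[
h'(\beta,\gamma)\in\mu\setminus\{h'(\alpha,\gamma):\alpha\in\Gamma\{\beta,\gamma\}\},
\]
and let $e=(h,h')$. If $\alpha<\beta<\gamma$ is $e$-homogeneous, then
$\alpha\notin\Gamma\{\beta,\gamma\}$ and $h(\alpha,\beta)=h(\alpha,\gamma)$. This gives (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-two}]
Apply Lemma~\ref{force-scheme} and then Lemma~\ref{codes}. The full scheme remains one, since
cardinals are preserved. We make three definitions.

First, let $L(w)=\{r(z,w):z<w\}$. If $w<w'$, then (S1) gives
\begin{equation}\label{sides}
r(w,w')\in L(w')\setminus L(w).
\end{equation}

Second, for $u<v$ and $\alpha<\kappa$, let $w_\alpha(u,v)$ be the least $w\in[u,v]$ such that $w=v$
or $r(w,v)\le\alpha$. This ordinal is non-increasing in $\alpha$, so
\[
n_\alpha(u,v)=|\{w_\delta(u,v):\alpha\le\delta<\kappa\}|
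\]
is finite.

Third, let
\[
C(w,\gamma)=\{\alpha<\gamma:F_{\alpha+1}(w)\not\subseteq\range(f_{\alpha\gamma})\}.
\]
If $\alpha\in C(w,\gamma)$, then by (S2) and (A1) some $\zeta\le\alpha$ in the finite set
$F_\gamma(w)$ is missing from $\range(f_{\alpha\gamma})$. So $|C(w,\gamma)|\le\mu$ by (A2). Fix an
injection of each $C(w,\gamma)$ into $\mu$.

For $u<v$ and $\alpha<\gamma=r(u,v)$, put $w=w_\alpha(u,v)$. The \emph{label} of $(u,v,\alpha)$
consists of the following data:
\begin{enumerate}
\item[(i)] $e(\alpha,\gamma)$, $n_\alpha(u,v)$, and whether or not $\alpha\in C(w,\gamma)$;
\item[(ii)] if $\alpha\in C(w,\gamma)$, the image of $\alpha$ under the fixed injection;
\item[(iii)] if $\alpha\notin C(w,\gamma)$, an ordered pair of finite subsets of $\mu$ that
$f_{\alpha\gamma}$ maps onto $F_{\alpha+1}(w)$ and $F_{\alpha+1}(w)\cap L(w)$, respectively.
\end{enumerate}
(The division into two cases follows the idea of Sierpi\'nski's decomposition of the plane.)
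Let $c(u,v)$ list, for each $m<\omega$, the labels of $(u,v,\alpha)$ for $\alpha\in F^m(u,v)$, in
increasing order of $\alpha$. Then $c$ has at most $\mu$ values, and it determines $c^*$.

Suppose there is a $c$-homogeneous set of type $\kappa+2$, with last two elements $x<y$. By (S5), it
contains some $z<x$ with $\gamma=r(z,x)>\beta=r(x,y)$. Let $m=d(\beta,\gamma)$. By
Lemma~\ref{canonical}, $\beta\in F^m(z,x)$. Let $\alpha$ be the element in the same position in
$F^m(z,y)=F^m(x,y)$. Then $\alpha<\beta<\gamma$, and
\[
(z,x,\beta),\qquad(z,y,\alpha),\qquad(x,y,\alpha)
\]
all have the same label. In particular $e(\beta,\gamma)=e(\alpha,\gamma)=e(\alpha,\beta)$, so
$f_{\alpha\beta}=f_{\alpha\gamma}$ by (A3).

Let $\delta\ge\beta$. Then $r(x,y)\le\delta$, and for $u<x$, (S1) shows that $r(u,x)\le\delta$ if and
only if $r(u,y)\le\delta$. Hence $w_\delta(z,x)=w_\delta(z,y)$. It follows that
$n_\beta(z,y)=n_\beta(z,x)=n_\alpha(z,y)$, and therefore
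\[
w_\alpha(z,y)=w_\beta(z,y)=w_\beta(z,x).
\]
Call this ordinal $w$, and put $w'=w_\alpha(x,y)$. Since $r(x,y)>\alpha$, we have $w\le x<w'\le y$.
Also $r(w,y)\le\alpha$, and either $w'=y$ or $r(w',y)\le\alpha$. By (S1), $r(w,w')\le\alpha$.

If the common label falls under (ii), then $\beta$ and $\alpha$ are members of $C(w,\gamma)$ with the
same image under its injection, which is impossible. So it falls under (iii). Comparing the labels
of $(z,y,\alpha)$ and $(x,y,\alpha)$, and using $f_{\alpha\gamma}=f_{\alpha\beta}$, we find
\[
F_{\alpha+1}(w)=F_{\alpha+1}(w')\quad\text{and}\quad
F_{\alpha+1}(w)\cap L(w)=F_{\alpha+1}(w')\cap L(w').
\]
By (S3) and the first equation, $r(w,w')$ belongs to both $F_{\alpha+1}(w)$ and $F_{\alpha+1}(w')$.
The second equation then contradicts~\eqref{sides}. Hence $c$ witnesses
$\kappa^+\not\to(\kappa+2)^2_\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHT} J.~E. Baumgartner, A. Hajnal and S. Todorcevic,
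\emph{Extensions of the Erd\H os-Rado theorem},
in: Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 1--17; arXiv:math/9311207.

\bibitem{Brodsky} A.~M. Brodsky,
\emph{A theory of stationary trees and the balanced Baumgartner-Hajnal-Todorcevic theorem for trees},
Acta Math. Hungar. 144 (2014), 285--352; arXiv:1312.4700 (numbering follows the arXiv version).

\bibitem{CFM} J. Cummings, M. Foreman and M. Magidor,
\emph{Squares, scales and stationary reflection}, J. Math. Log. 1 (2001), 35--98.

\bibitem{ER} P. Erd\H os and R. Rado,
\emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{GS} S. Garti and S. Shelah, \emph{Aristotelian poetry}, arXiv:2109.04682.

\bibitem{HL} A. Hajnal and J.~A. Larson,
\emph{Partition relations}, in: Handbook of Set Theory, Springer, 2010, 129--213.

\bibitem{Kanamori} A. Kanamori,
\emph{Partition relations for successor cardinals}, Adv. Math. 59 (1986), 152--169.

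\bibitem{Shelah} S. Shelah,
\emph{A partition relation using strongly compact cardinals},
Proc. Amer. Math. Soc. 131 (2003), 2585--2592; arXiv:math/0103155.

\bibitem{PRPOS} S. Todorcevic,
\emph{Partition relations for partially ordered sets}, Acta Math. 155 (1985), 1--25.

\bibitem{walks} S. Todorcevic,
\emph{Walks on Ordinals and Their Characteristics}, Birkh\"auser, 2007.

\bibitem{Velleman} D. Velleman,
\emph{Simplified morasses}, J. Symbolic Logic 49 (1984), 257--271.

\end{thebibliography}

\end{document}
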